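# Principal Stratification with Continuous Strata and an Unknown Copula: Point Identification and Minimax Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

When the intermediate variable is continuous, nonparametric analyses of principal causal effects fix the copula of its two potential values in advance. Most also assume principal ignorability. We show that both inputs can be dropped when baseline covariates move the two potential values in two different directions. Suppose the copula is the same at all covariate values, and the covariates affect the mean outcome only through the principal stratum. Then the principal causal effect surface is point identified for every copula. In linear location models we give a necessary and sufficient condition. The outcome also identifies the copula itself: for surfaces of bounded variation, the only exception is when the unobserved potential value has no bearing on the mean outcome. We then allow the covariates arbitrary additive effects on the outcome. The copula remains identified unless both outcome surfaces are mean-periodic, and we give conditions under which the effect surface does too. Finally, under the exclusion restriction, we construct a matching estimator that never estimates the copula. It attains the minimax rate $n^{-s/(2s+2\beta+2)}$ for surfaces of smoothness $s$ and errors of smoothness $\beta$. Knowing that the copula is a given smooth one does not improve this rate.

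## 1 Introduction

Principal stratification (Frangakis and Rubin, 2002) classifies units by the pair $U=(M_1,M_0)$ of values that an intermediate variable would take under treatment and under control. Its target is the principal causal effect (PCE) surface
$$\tau(u)=E(Y_1-Y_0\mid U=u),\qquad u=(m_1,m_0).$$
This surface is the basic tool for judging a surrogate marker, since a good marker has $\tau=0$ on the diagonal and $\tau\neq0$ away from it (Gilbert and Hudgens, 2008).

Two things seem to be missing from the data. One is how $M_1$ and $M_0$ are coupled. The other is how $Y_z$ depends on the unobserved $M_{1-z}$. Zhang and Yang (2024) and Lu, Jiang and Ding (2023) fill the first gap with a specified copula. They fill the second with principal ignorability, which rules out any such dependence given the covariates. Their doubly robust estimators take these two inputs as given. This paper asks when the data can supply both.

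### 1.1 From a specified copula to an unknown copula

Jiang and Ding (2021) replace principal ignorability by *auxiliary independence*: some covariates affect the outcome only through $U$. They obtain nonparametric identification when $M_0$ is constant. When $M_0$ varies, they need the joint law of $(M_1,M_0)$ and take it from a specified copula. Wu and Antonelli (2024) ask whether the copula can be learned from the outcome. They find that even a linear normal model is only partially identified unless its parameters are further constrained.

We show that the copula need not be specified. Suppose for illustration that $M_z=A_z+\epsilon_z$, where $A_z$ is the part predicted by the covariates. For a treated unit we observe $M_1$, $\epsilon_1$ and $A_0$. The copula enters its mean outcome only through the law of $\epsilon_0$ given $\epsilon_1$.

If $A_1$ varies separately from $A_0$, there are treated units with the same $M_1$ and $A_0$ but different $\epsilon_1$. Average their outcomes against the marginal law of $\epsilon_1$. This turns the conditional law of $\epsilon_0$ into its marginal law, which the control arm reveals. The copula cancels.

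### 1.2 From excluded covariates to direct effects

Auxiliary independence is an exclusion restriction, and covariates that predict a marker often predict the outcome directly. The averaging argument fails in that case, but a second argument works. Each value of $\epsilon_1$ shows the same outcome surface blurred by a different unknown kernel. Convolutions commute, so comparing these views eliminates the surface and leaves an equation in the kernels alone. We show that the known margins force this equation to have a unique solution.

### 1.3 Outline and contributions

Section 2 contains the identification results.

- Theorem 1 identifies the surface with nonparametric margins and an arbitrary copula.
- Theorem 2 treats location models. It identifies the copula and gives an exact condition for identifying the surface.
- Theorem 3 removes the exclusion restriction.

Section 3 constructs the estimator, and Section 4 proves matching upper and lower bounds. Sections 5 and 6 discuss related works and limitations. All proofs are in the Supplementary Material.

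## 2 Principal stratification with an unknown copula

### 2.1 Basic setups

We observe $n$ independent copies of $(X,Z,M,Y)$. Here $X$ contains baseline covariates, $Z\in\{0,1\}$ is the treatment, $M=M_Z$ is real and $Y=Y_Z$ is integrable. A *structure* is a joint law of $(X,Z,U,Y_1,Y_0)$. A quantity is *identified* at a structure if it has the same value at every structure that satisfies the stated assumptions and has the same observed law. Functions are compared up to null sets.

Let $F_z(\cdot\mid x)$ be the distribution function of $M_z$ given $X=x$, assumed continuous, and let $Q_z(\cdot\mid x)$ be its quantile function. Put $V_z=F_z(M_z\mid X)$ and $\mu_z(x,m)=E(Y\mid Z=z,X=x,M=m)$.

**Assumption 1 (Treatment ignorability).** $Z\perp(U,Y_1,Y_0)\mid X$, and $0<P(Z=1\mid X)<1$.

**Assumption 2 (Common copula).** $(V_1,V_0)\perp X$. The law $C$ of $(V_1,V_0)$ is unknown and unrestricted.

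**Assumption 3 (Auxiliary independence).** $E(Y_z\mid U,X)=g_z(U)$ for unknown functions $g_1$ and $g_0$.

Assumption 2 is the copula assumption of Zhang and Yang (2024), except that $C$ need not be known or have a density. Assumption 3 is a mean version of the assumption of Jiang and Ding (2021), and it gives $\tau=g_1-g_0$. For a surrogate, it says that the relation between stratum and outcome carries over from one covariate group to another.

**Remark 1.** The identification results also apply within levels of further covariates, which may affect the outcome and the copula arbitrarily. Averaging the conditional surfaces over those covariates requires the copula. Theorems 2 and 3 say when it is available.

### 2.2 Nonparametric identification

**Assumption 4 (Covariate variation).** There are functions $A_z=a_z(X)$ such that $F_z(\cdot\mid x)$ depends on $x$ only through $a_z(x)$. For each $z$:

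(i) the law of $(M_z,A_{1-z},V_z)$ has the same null sets as the product of its three marginals;

(ii) if $k$ is bounded and $E\{k(M_z)\mid A_z\}=0$ almost surely, then $k(M_z)=0$ almost surely.

Assumption 4 concerns only the observed law. Part (i) says that a given marker value can occur at any rank, whatever the other index is. Part (ii) is bounded completeness. For example, both hold in the beta regression $M_z\mid X\sim\mathrm{Beta}\{\theta A_z,\theta(1-A_z)\}$ when $(A_1,A_0)$ has a positive density on $(0,1)^2$.

**Theorem 1 (Identification of the PCE surface).** *Suppose Assumptions 1–4 hold with bounded $g_1$ and $g_0$. Let*
$$\lambda(m,a,v)=E(Y\mid Z=1,M=m,A_0=a,V_1=v).$$
*For almost every value $m$ of $M_1$, the function $g_1(m,\cdot)$ is the unique bounded solution of*
$$E\{g_1(m,M_0)\mid A_0=a\}=\int_0^1\lambda(m,a,v)\,dv.\tag{1}$$
*The symmetric equation determines $g_0$. Hence $\tau$ is identified, whatever the copula is.*

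The left side of (1) uses only the law of $M$ in the control arm. The right side uses only the treated arm.

### 2.3 Location models and identification of the copula

**Assumption 5 (Location model).** $M_z=A_z+\epsilon_z$, with $A_z=a_z(X)$ and $\epsilon_z\perp X$. Each $\epsilon_z$ has a density $f_z$, and $Ee^{\delta|\epsilon_z|}<\infty$ for some $\delta>0$. Each $g_z$ grows at most polynomially.

The marker may first be transformed, for example by a logarithm. The observed law determines $a_z$ and $f_z$ up to a shift, which we fix. By Assumption 2, $\epsilon=(\epsilon_1,\epsilon_0)$ is independent of $X$ and has copula $C$. Write $\phi_z$ for the characteristic function of $\epsilon_z$, and $A=(A_1,A_0)$.

**Assumption 6 (Two-dimensional variation).** $A$ has a Lebesgue density that is positive almost everywhere on a nonempty open set $O\subseteq\mathbb R^2$. In addition, one of the following holds.

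(a) $O=\mathbb R^2$.

(b) Every structure in the model has at least one of two properties: $\epsilon$ is the sum of a $N(0,\sigma^2I)$ vector with $\sigma>0$ and an independent vector; or $g_1$ and $g_0$ extend holomorphically, with polynomial growth, to a tube $|\mathrm{Im}\,u|<\delta$.

Option (b) allows bounded covariates. It includes all finite mixtures of nonsingular normal error laws.

**Theorem 2 (Location models).** *Suppose Assumptions 1–3 and 5 hold.*

*I. (Surface) If Assumption 6 holds and neither $\phi_1$ nor $\phi_0$ has a real zero, then $g_1$, $g_0$ and $\tau$ are identified.*

*II. (Copula) Suppose also that the true sections $g_1(m_1,\cdot)$ and $g_0(\cdot,m_0)$ have bounded variation on $\mathbb R$. If for some $z$ the surface $g_z$ is not almost everywhere a function of $m_z$ alone, then $C$ is identified. Otherwise every copula is compatible with the observed law.*

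*III. (Exact condition) Fix indices $a_z(x)=\gamma_z^\top x$, a positive density for $X$ on $\mathbb R^d$, and positive densities $f_1,f_0$. Then $\tau$ is identified at every structure with these features if and only if $\gamma_1,\gamma_0$ are linearly independent and neither $\phi_1$ nor $\phi_0$ has a real zero.*

In Part II, the copula is unidentified only when $\tau(u)=g_1(m_1)-g_0(m_0)$, which does not involve it. In every other case we recover the whole joint law of $(M_1,M_0)$. This includes the distribution of the individual effect $M_1-M_0$.

Part III shows that one covariate is not enough in a linear model. With two or more, the condition is that the treatment–covariate interaction $\gamma_1-\gamma_0$ and the prognostic slope $\gamma_0$ are linearly independent.

**Example 1 (Normal errors).** Let $\epsilon$ be centered normal, with standard deviations $\sigma_1,\sigma_0$ and correlation $\rho\in(-1,1)$. Then
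$$\mu_1(X,m)=H\{m,\;A_0+\rho(\sigma_0/\sigma_1)(m-A_1)\},$$
where $H(m,\cdot)$ is a Gaussian smoothing of $g_1(m,\cdot)$. Wherever the denominator is nonzero,
$$\rho=-\frac{\sigma_1}{\sigma_0}\cdot\frac{\partial\mu_1/\partial A_1}{\partial\mu_1/\partial A_0}.$$
The usual sensitivity parameter is therefore a ratio of two observable slopes. The formula also shows that the model can be refuted, since the ratio must be constant.

### 2.4 Identification without the exclusion restriction

**Assumption 3′ (Direct effects).** $E(Y_z\mid U,X)=g_z(U)+b_z(X,M_z)$, where $b_z(x,\cdot)$ is a polynomial whose coefficients are arbitrary functions of $x$. Its degree is bounded in $x$ by an unknown constant.

Degree zero gives arbitrary additive covariate effects. The case $g_z=0$ is principal ignorability with a polynomial regression, and there the data say nothing about $C$. Some condition on $g_z$ is therefore needed.

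Call a function $g$ of polynomial growth *mean-periodic* if
$$\int g(a+e)\,\nu(de)=0\quad\text{for almost every }a\in\mathbb R^2,$$
for some nonzero complex measure $\nu$ with a finite exponential moment. Polynomials, additive functions and functions of one linear index are mean-periodic. Nevertheless, the property is exceptional in the following sense.

**Proposition 1.** *The mean-periodic functions form a linear space that contains no nonzero integrable function. Hence, for any $g$ and any bounded, integrable $k\neq0$, the surface $g+tk$ is mean-periodic for at most one real $t$.*

For example, a product of two distribution functions is not mean-periodic, because its mixed difference is integrable and nonzero.

**Theorem 3 (Identification with direct effects).** *Suppose Assumptions 1, 2, 3′, 5 and 6 hold, and at least one of the true surfaces $g_1,g_0$ is not mean-periodic.*

*I. (Copula) The copula $C$ is identified.*

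*II. (Unrestricted direct effects) Suppose that, for each $z$, neither $E(\epsilon_{1-z}\mid\epsilon_z)$ nor any $E(e^{i\xi^\top\epsilon}\mid\epsilon_z)$ with $\xi\neq0$ is a polynomial in $\epsilon_z$. Then $E(Y_z\mid U,X)$ is identified for both $z$, and so is $\tau$.*

*III. (Prognostic direct effects) Suppose instead that the model imposes $b_1=b_0=b(X)$, and that neither $\phi_1$ nor $\phi_0$ has a real zero. Then $\tau=g_1-g_0$ is identified, whatever the copula is.*

By Part I, the condition in Part II concerns an identified law. It holds for Laplace margins with any Farlie–Gumbel–Morgenstern copula other than independence (Section S4). It fails for normal errors, which Part III covers. The restriction in Part III allows $X$ any additive effect on the outcome, provided that $X$ modifies the treatment effect only through $U$.

## 3 A copula-free matching estimator

We return to Assumption 3 and take the smallest case allowed by Theorem 2(III). Thus $X\in\mathbb R^2$ and $A=\Gamma X$, where $\Gamma$ has rows $\gamma_1^\top$ and $\gamma_0^\top$. Intercepts are absorbed into the errors. The matrix $\Gamma$, the error law, the covariate density and the propensity score are all unknown.

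Let $K$ be a real, even Schwartz function whose Fourier transform $K^\sharp$ is supported in $[-1,1]$ and equals one near zero. Put $K_h=K(\cdot/h)/h$ for $0<h\le1$. Fix $u=(m_1,m_0)$, and define
$$R(a)=E\{YK_h(M-m_1)\mid Z=1,A=a\}=E\{g_1(a+\epsilon)K_h(a_1+\epsilon_1-m_1)\}.$$
For bounded $g_1$ and any integrable $L$,
$$\int_{\mathbb R^2}R(a)L(a_0)\,da=\int_{\mathbb R^2}g_1(u')K_h(m_1'-m_1)\,(L*f_0)(m_0')\,du'.\tag{2}$$
To see this, substitute $u'=a+\epsilon$ inside the expectation. The integrand then involves $\epsilon$ only through $L(m_0'-\epsilon_0)$.

We therefore choose $L$ so that $L*f_0$ is close to $K_h(\cdot-m_0)$, and estimate the left side of (2) by matching. Write $\langle y\rangle=1+|y|$. For an integer $q$ and absolutely continuous $L$, let
$$\|L\|_h=\int\langle y\rangle^q\{h^{-1}|L(y)|+|L'(y)|\}\,dy.$$
Split the sample into two halves and proceed as follows.

(i) In the first half, regress $M$ on $X$ and an intercept within each arm. Let $\hat\Gamma$ collect the slopes $\hat\gamma_z$. Let $\hat F_z$ be the empirical law of $M_i-\hat\gamma_z^\top X_i$ in arm $z$.

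(ii) Choose $\hat L$ measurably so that the convex criterion
$$\|L*\hat F_0-K_h(\cdot-m_0)\|_1+n^{-1/2}\|L\|_h$$
is within a factor two of its infimum.

(iii) For $x\in\mathbb R^2$, let $i(x)$ be the treated unit in the second half whose covariate is nearest to $x$. Let $D(x)$ be its distance from $x$, and set
$$\hat g_1(u)=|\det\hat\Gamma|\int_{\{D(x)\le1\}}Y_{i(x)}K_h(M_{i(x)}-m_1)\,\hat L(\hat\gamma_0^\top x)\,dx.\tag{3}$$

Define $\hat g_0$ by exchanging the arms, and put $\hat\tau=\hat g_1-\hat g_0$. If a step is undefined, put $\hat\tau=0$. Formula (3) is a weighted sum of treated outcomes, with weights given by integrals over truncated Voronoi cells.

## 4 Theoretical properties

### 4.1 Convergence rate

**Assumption 7.** Fix $B\ge1$, $s\ge1$, $\kappa>6$ and an integer $q\ge2\kappa+2$.

(i) $\|\Gamma\|\le B$ and $\|\Gamma^{-1}\|\le B$.

(ii) $X$ has a density of at least $\langle x\rangle^{-\kappa}/B$, with $E|X|^4\le B$. Also $P(Z=z\mid X)\ge1/B$ for both $z$.

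(iii) $f_z(e)\le Be^{-|e|/B}$, and $\phi_z$ has no real zero.

(iv) $|Y_z|\le B$. The derivatives of $g_z$ up to order $\lceil s\rceil-1$ are bounded by $B$. Those of order $\lceil s\rceil-1$ are Hölder with exponent $s-\lceil s\rceil+1$ and constant $B$.

No smoothness is required of the copula, the covariate density or the propensity score.

Let $L_z^\circ$ be the Schwartz function with Fourier transform $e^{itm_z}K^\sharp(ht)/\phi_z(t)$, so that $L_z^\circ*f_z=K_h(\cdot-m_z)$. Put $\Lambda(h)=\max_z\|L_z^\circ\|_h$. Let $\tau_h$ be the convolution of $\tau$ with $K_h$ in both coordinates.

**Theorem 4 (Upper bound).** *Let $|u|\le B$. The following bounds hold uniformly over all structures satisfying Assumptions 1–3, 5 and 7.*

*I. (General bound) Uniformly in $0<h\le1$,*
$$\hat\tau(u)-\tau_h(u)=O_P\{n^{-1/2}\Lambda(h)\},\qquad \tau_h(u)-\tau(u)=O(h^s).$$

*II. (Ordinary smooth errors) Suppose that, for some $\beta\ge1$ and both $z$,*
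$$|(1/\phi_z)^{(j)}(t)|\le B\langle t\rangle^{\beta-\min(j,1)},\qquad 0\le j\le q+1.\tag{4}$$
*With $h=n^{-1/(2s+2\beta+2)}$, we have $\hat\tau(u)-\tau(u)=O_P\{n^{-s/(2s+2\beta+2)}\}$.*

*III. (Normal margins) Suppose both errors are normal. With $h$ a sufficiently large multiple of $(\log n)^{-1/2}$, we have $\hat\tau(u)-\tau(u)=O_P\{(\log n)^{-s/2}\}$.*

With $h$ fixed, Part I gives a root-$n$ rate for the smoothed surface. This plays the role of the localized estimand of Zhang and Yang (2024).

### 4.2 Optimality

**Theorem 5 (Lower bound).** *Fix $\Gamma$ and laws of $(X,Z)$ and $\epsilon$ that satisfy Assumption 7(i)–(iii), with $X$ having a bounded density. Let all of these, including the copula, be known. Suppose*
$$\sup_t\ \langle t\rangle^{2\beta}\,E\big|E(e^{it\epsilon_0}\mid\epsilon_1)\big|^2<\infty.\tag{5}$$
*Then there is $c>0$ such that, for every $n$ and every estimator $\tilde\tau$,*
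$$\sup P\{|\tilde\tau-\tau(u)|\ge c\,n^{-s/(2s+2\beta+2)}\}\ge1/4.$$
*The supremum is over outcome laws satisfying Assumptions 3 and 7(iv). If $\epsilon$ is nonsingular bivariate normal, the same holds for large $n$ with the rate $(\log n)^{-s/2}$.*

Gamma errors of shape $\beta\ge1$ with the independence copula satisfy both (4) and (5). So the rate in Theorem 4(II) is minimax for every $\beta\ge1$.

Laplace errors satisfy (4) with $\beta=2$. They satisfy (5) whenever the copula density is twice continuously differentiable on $[0,1]^2$, because the conditional density of $\epsilon_0$ then has a derivative of uniformly bounded variation. For each such copula, and for each nonsingular bivariate normal error law, knowing the copula does not improve the rate.

## 5 Related works

**Continuous principal strata.** Zhang and Yang (2024) and Lu, Jiang and Ding (2023) work under principal ignorability and a specified copula. Their covariate effects are unrestricted, so their model and ours are not nested, and the rates are not comparable. The closest identification results are those of Jiang and Ding (2021). Theorem 1 shows that their specified copula can be replaced by an unknown common one, under a condition on the observed law.

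**Learning the association from the outcome.** Bartolucci and Grilli (2011) and Schwartz, Li and Mealli (2011) estimate the association through joint models for the marker and the outcome. Wu and Antonelli (2024) show that the correlation can be learned in a linear normal model if the other parameters are known and principal ignorability fails. Theorem 2(II) is a nonparametric counterpart in which the outcome surface is unknown. Their negative results for that model are consistent with ours. It has $\gamma_1=\gamma_0$ and linear surfaces, so it fails both our rank condition and the condition of Theorem 3.

**Multiple trials.** Jiang, Ding and Geng (2016) identify principal effects for a binary intermediate from variation across trials. Wu and Mao (2025) identify joint laws of categorical potential outcomes when transition probabilities are shared across trials. Both rely on there being finitely many strata.

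**Sources of the techniques.**

- Averaging over a rank under a support condition follows the control-variable argument of Imbens and Newey (2009). Completeness is used as in Newey and Powell (2003).
- The Lebesgue weighting in (2) resembles the special-regressor method of Lewbel (2000). What remains after it is a Berkson regression (Delaigle, Hall and Qiu, 2006).
- The commutation step in Theorem 3 adapts the cross-relation method for blind channel identification (Xu, Liu, Tong and Kailath, 1995).
- Voronoi weights for Lebesgue integrals of regression functions are studied by Holzmann and Meister (2024).
- The lower bound uses the high-frequency perturbations familiar from deconvolution (Fan and Truong, 1993).

## 6 Discussion

The copula of two potential intermediates need not be a sensitivity parameter. With two directions of covariate variation, it can be cancelled from the PCE surface and, apart from explicit exceptions, recovered from the outcome.

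The results still rest on cross-world assumptions. A common copula and an invariant surface can be refuted together, but they cannot be verified. In particular, principal ignorability with any copula fits every observed law, and the data cannot exclude it.

Three problems remain open here. First, we give rates but not confidence intervals. Second, Theorem 3 comes without an estimator, and estimation should be difficult near mean-periodic surfaces such as linear ones. Third, identification under Assumption 6(b) uses analytic continuation, and we have not quantified its stability.

---

# Supplementary Material

Section S1 collects notation and an auxiliary lemma. Sections S2–S6 prove Theorems 1–5. Arguments are written for the treated arm, and those for the control arm are symmetric.

## S1 Notation and preliminaries

For a complex measure $\nu$ on $\mathbb R$ or $\mathbb R^2$ with an exponential moment, and $g$ of polynomial growth, write
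$$\nu^\sharp(\xi)=\int e^{i\xi^\top e}\,\nu(de),\qquad \nu\star g(a)=\int g(a+e)\,\nu(de).$$
Let $\mathcal Fg$ be the Fourier transform of $g$ as a tempered distribution, with kernel $e^{-i\xi^\top a}$. We use three standard facts.

**(F1)** The function $\nu^\sharp$ is real analytic, with bounded derivatives. So $\nu=0$ if $\nu^\sharp$ vanishes on an open set, and $\nu*\nu'\ne0$ if $\nu$ and $\nu'$ are nonzero.

**(F2)** We have $\nu\star(\nu'\star g)=(\nu*\nu')\star g$. Changing $g$ on a null set changes $\nu\star g$ only on a null set.

**(F3)** We have $\mathcal F(\nu\star g)=\nu^\sharp\,\mathcal Fg$. So if $\nu\star g=0$ almost everywhere, then $\mathcal Fg$ vanishes on the open set $\{\nu^\sharp\ne0\}$.

*Proof of Proposition 1.* If $\nu$ annihilates $g$ and $\nu'$ annihilates $g'$, then $\nu*\nu'\ne0$ annihilates every linear combination of $g$ and $g'$. If $k\ne0$ is integrable, then $\mathcal Fk$ is continuous and nonzero on an open set. So $\nu\star k=0$ forces $\nu=0$, by (F3) and (F1). The last claim follows by subtracting two members of the family $g+tk$. ∎

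In the location model, let $P_\epsilon$ be the law of $\epsilon$ and $\phi$ its characteristic function. Let $k(dy\mid e)$ be the law of $\epsilon_0$ given $\epsilon_1=e$, and put
$$\Phi_t(e)=\int e^{ity}\,k(dy\mid e).$$
For complex $\psi\in L^2(f_1)$, define $\nu_\psi(de)=\psi(e_1)P_\epsilon(de)$. This measure has an exponential moment by the Cauchy–Schwarz inequality.

A tilde marks a second structure with the same observed law. The two structures share $A$, $f_1$ and $f_0$. Under Assumption 3′, let $\mathcal P$ be the space of complex polynomials of degree at most $J$, where $J$ bounds the degrees in both structures. Under Assumption 3, let $\mathcal P=\{0\}$.

**Lemma S1.** *Let both structures satisfy Assumptions 1, 2, 5 and 6, and either 3 or 3′. For every $\psi\in L^2(f_1)$ orthogonal to $\mathcal P$,*
$$\nu_\psi\star g_1=\tilde\nu_\psi\star\tilde g_1\quad\text{almost everywhere on }\mathbb R^2.$$

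*Proof.* By Assumptions 1 and 2, for almost every value of $X$ and $f_1$-almost every $e$,
$$\mu_1(X,A_1+e)=\int g_1(A_1+e,A_0+y)\,k(dy\mid e)+b_1(X,A_1+e),$$
with $b_1=0$ under Assumption 3. The last term belongs to $\mathcal P$ as a function of $e$. Integrating against $\psi f_1$ shows that $\nu_\psi\star g_1(A)$ is determined by the observed law. The identity thus holds almost everywhere on $O$, which settles case 6(a).

In case 6(b), first let $\psi$ be a polynomial. We claim that $\nu_\psi\star g_1$ is real analytic. If $g_1$ is holomorphic in a tube, this follows by dominated convergence. If $\epsilon=\epsilon'+\sigma N$ with $N$ standard normal and independent of $\epsilon'$, then
$$\nu_\psi\star g_1(a)=\frac1{2\pi\sigma^2}\,E\int g_1(u)\,\psi(m_1-a_1)\exp\Big\{-\frac{\sum_z(m_z-a_z-\epsilon_z')^2}{2\sigma^2}\Big\}\,du.$$
For complex $a$ in a bounded set, the exponential is at most a constant times $\exp\{-|u-\epsilon'|^2/(4\sigma^2)\}$. Since $\epsilon'$ has all moments, the expression is entire in $a$.

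The same claim holds for the second structure, so the identity extends from $O$ to all of $\mathbb R^2$. Polynomials are dense in $L^2(f_1)$ because of the exponential moment. Hence those orthogonal to $\mathcal P$ are dense in $\mathcal P^\perp$. For fixed $a$, both sides of the identity are continuous in $\psi$, which completes the proof. ∎

## S2 Proof of Theorem 1

Almost surely $M_z=Q_z(V_z\mid A_z)$. Let $C(dv_0\mid v)$ be the law of $V_0$ given $V_1=v$. By Assumptions 1–3,
$$E(Y\mid Z=1,X,V_1)=E\{g_1(U)\mid X,V_1\}=\int g_1\{M_1,Q_0(v_0\mid A_0)\}\,C(dv_0\mid V_1).$$
The right side is a function of $(M_1,A_0,V_1)$, so it is a version of $\lambda$. Conditioning on $Z=1$ does not change the null sets of this triple. By Assumption 4(i), any two versions of $\lambda$ therefore agree almost everywhere under the product of the three marginals.

Both margins of $C$ are uniform, so $\int_0^1C(\cdot\mid v)\,dv$ is the uniform law. Hence, for almost every $(m,a)$,
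$$\int_0^1\lambda(m,a,v)\,dv=\int_0^1g_1\{m,Q_0(v_0\mid a)\}\,dv_0.$$
This is (1). Assumption 4(ii) gives uniqueness, so $g_1$ is determined almost everywhere under $P_{M_1}\otimes P_{M_0}$.

It remains to show that this product measure dominates the law of $U$. If $S$ is a null set for it, then
$$P(U\in S)=E\int 1_S\{M_1,Q_0(v_0\mid A_0)\}\,C(dv_0\mid V_1).$$
By the calculation above, the inner integral has mean zero under the product of the marginals of $(M_1,A_0,V_1)$. It is nonnegative, so it vanishes almost surely by Assumption 4(i). ∎

## S3 Proof of Theorem 2

**Part I.** Apply Lemma S1 to a countable dense set of functions $\psi$. For almost every $a$ and $f_1$-almost every $e$, we obtain
$$\int g_1(a_1+e,a_0+y)\,k(dy\mid e)=\int\tilde g_1(a_1+e,a_0+y)\,\tilde k(dy\mid e).$$
The substitution $m=a_1+e$ preserves the product measure. So, for almost every $(m,a_0)$ and $f_1$-almost every $e$,
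$$\int g_1(m,a_0+y)\,k(dy\mid e)=\int\tilde g_1(m,a_0+y)\,\tilde k(dy\mid e).\tag{S1}$$
Integrating against $f_1(e)\,de$ gives
$$\int(g_1-\tilde g_1)(m,a_0+y)f_0(y)\,dy=0.$$
The measure $\delta_0\otimes f_0$ has transform $\phi_0(\xi_0)$, which never vanishes. By (F3), $g_1=\tilde g_1$ almost everywhere. Since $A$ has a density, so does $U=A+\epsilon$, and the claim follows.

**Part II.** Suppose $g_1$ is not a function of $m_1$ alone. By Part I and (F2), we may replace $\tilde g_1$ by $g_1$ in (S1). Choose $m$ such that $G=g_1(m,\cdot)$ is not almost everywhere constant and (S1) holds for almost every $(a_0,e)$. For real $\omega$, put
$$\eta_\omega(dy)=\int e^{i\omega e}\,(k-\tilde k)(dy\mid e)\,f_1(e)\,de.$$
Then $\eta_\omega\star G=0$ almost everywhere, and $\eta_\omega^\sharp(t)=\phi(\omega,t)-\tilde\phi(\omega,t)$.

The distributional derivative $G'$ is a nonzero finite measure, so $\mathcal FG'$ is continuous and nonzero on an interval. Since $\eta_\omega^\sharp\,\mathcal FG'=0$, (F1) gives $\eta_\omega=0$. This holds for every $\omega$, so $\phi=\tilde\phi$ and $C=\tilde C$.

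Now suppose $g_z(u)=g_z(m_z)$ for both $z$, so that $\mu_z(X,M_z)=g_z(M_z)$. Let $\tilde C$ be any copula. Draw $(X,Z)$ from its observed law, and independently draw $\epsilon$ with margins $f_1,f_0$ and copula $\tilde C$. Given these, draw $Y_z$ from the observed law of $Y$ given treatment $z$, covariate $X$ and marker value $M_z$. This structure satisfies Assumptions 1–3 and 5 and reproduces the observed law.

**Part III.** If $\gamma_1,\gamma_0$ are linearly independent, Assumption 6(a) holds, and sufficiency follows from Part I. For necessity, use binary outcomes with $g_0=\tilde g_0=1/2$. The observed law is then determined by $\mu_1$ and the fixed features. Let $F_z$ denote the distribution function of $\epsilon_z$. By symmetry, three cases suffice.

*Case 1: $\phi_0(t)=0$ for some $t$.* Take independent errors, $g_1=1/2$ and $\tilde g_1(u)=\{1+\cos(tm_0)\}/2$. Both give $\mu_1=1/2$.

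*Case 2: $\gamma_0=0$.* Take independent errors, $g_1=1/2$ and $\tilde g_1(u)=F_0(m_0)$. Again both give $\mu_1=1/2$.

*Case 3: $\gamma_1$ and $\gamma_0$ are nonzero and collinear.* After multiplying $M_0$ by a nonzero constant, $A=(T,T)$, where $T$ has a positive density. In the first structure, take independent errors and $g_1(u)=F_0(m_0)$. Then $\mu_1=H(T)$, where $H(t)=EF_0(t+\epsilon_0)$.

In the second structure, take $\epsilon_0=\vartheta(\epsilon_1)$, where $\vartheta=F_0^{-1}(1-F_1)$ is a decreasing homeomorphism of $\mathbb R$. The map
$$(t,e)\mapsto(t+e,\;t+\vartheta(e))$$
is a homeomorphism of $\mathbb R^2$, because $e-\vartheta(e)$ increases continuously from $-\infty$ to $\infty$. Let $t(u)$ be the first coordinate of its inverse, and put $\tilde g_1(u)=H\{t(u)\}$. Then $\mu_1=H(T)$ again. Along a curve on which $t(u)$ is constant, $\tilde g_1$ is constant and $g_1$ is not.

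In each case the two surfaces are continuous and differ on a nonempty open set. Both laws of $U$ have full support, so $\tau$ is not identified. ∎

## S4 Proof of Theorem 3

**Part I.** Suppose $g_1$ is not mean-periodic. We need no such condition on $\tilde g_1$. For $\psi,\psi'\in\mathcal P^\perp$, Lemma S1 and (F2) give
$$(\tilde\nu_{\psi'}*\nu_\psi-\tilde\nu_\psi*\nu_{\psi'})\star g_1=(\tilde\nu_{\psi'}*\tilde\nu_\psi-\tilde\nu_\psi*\tilde\nu_{\psi'})\star\tilde g_1=0.$$
The measure on the left must therefore vanish. Taking transforms,
$$\nu_\psi^\sharp\,\tilde\nu_{\psi'}^\sharp=\nu_{\psi'}^\sharp\,\tilde\nu_\psi^\sharp\quad\text{everywhere on }\mathbb R^2.$$
This says that, for each $(\omega,t)$, the linear functional
$$\psi\mapsto\nu_\psi^\sharp(\omega,t)=\int\psi(e)\,e^{i\omega e}\,\Phi_t(e)f_1(e)\,de$$
on $\mathcal P^\perp$ and its counterpart for the second structure are linearly dependent. Hence there are $(c_\omega,\tilde c_\omega)\ne(0,0)$ and $p_\omega\in\mathcal P$, depending also on $t$, such that
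$$c_\omega\Phi_t(e)+\tilde c_\omega\tilde\Phi_t(e)=e^{-i\omega e}p_\omega(e)\quad\text{for }f_1\text{-almost every }e.\tag{S2}$$

Fix $t$ and take $\omega=0,1,2$. The three left sides of (S2) lie in a space of dimension at most two. So the three right sides satisfy a nontrivial linear relation on a set of positive Lebesgue measure, and hence on all of $\mathbb R$ by analyticity. Nonzero polynomials multiplied by distinct exponentials are linearly independent. Therefore $p_\omega=0$ for one of the three values of $\omega$.

For that value, $c_\omega\Phi_t+\tilde c_\omega\tilde\Phi_t=0$. Both $\Phi_t$ and $\tilde\Phi_t$ have mean $\phi_0(t)$ under $f_1$, so $(c_\omega+\tilde c_\omega)\phi_0(t)=0$. It follows that $\Phi_t=\tilde\Phi_t$ whenever $\phi_0(t)\ne0$. Such $t$ are dense by (F1). By continuity $\phi=\tilde\phi$, and so $C=\tilde C$.

**Part II.** Put $\Delta_z=g_z-\tilde g_z$. By Part I and Lemma S1,
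$$\nu_\psi\star\Delta_1=0\quad\text{for all }\psi\in\mathcal P^\perp.\tag{S3}$$
If $\xi\ne0$, then $E(e^{i\xi^\top\epsilon}\mid\epsilon_1)\notin\mathcal P$, so some $\psi\in\mathcal P^\perp$ has $\nu_\psi^\sharp(\xi)\neq0$. By (F3), $\mathcal F\Delta_1$ is supported at the origin. Thus $\Delta_1$ equals a polynomial almost everywhere. All derivatives of this polynomial satisfy (S3) everywhere.

If the polynomial involved $m_0$, one of its derivatives would have the form $cm_0+p(m_1)$ with $c\ne0$. Evaluating (S3) for this derivative at $a=0$ would give
$$cE(\epsilon_0\mid\epsilon_1)+p(\epsilon_1)\in\mathcal P,$$
contrary to the hypothesis. So $\Delta_1$ depends on $m_1$ alone.

The two versions of $E(Y_1\mid U,X)$ therefore differ by a function of $(X,M_1)$. Both have conditional mean $\mu_1(X,M_1)$ given $(X,M_1)$, so the difference is zero. The law of $(U,X)$ is identified by Part I, and hence so is $\tau$.

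**Part III.** Now $\mathcal P$ consists of the constants, and (S3) still holds. The term $b(X)$ cancels between the arms:
$$E(Y\mid Z=1,X)-E(Y\mid Z=0,X)=P_\epsilon\star(g_1-g_0)(A).$$
Hence $P_\epsilon\star(\Delta_1-\Delta_0)=0$ almost everywhere on $O$. This extends to $\mathbb R^2$ as in Lemma S1. So $\mathcal F(\Delta_1-\Delta_0)$ vanishes on $\{\phi\ne0\}$.

If $\phi(\xi)=0$, take $\psi(e)=e^{-i\xi_1e}-\phi_1(-\xi_1)$, which has mean zero. Then
$$\nu_\psi^\sharp(\xi)=\phi_0(\xi_0)-\phi_1(-\xi_1)\phi(\xi)=\phi_0(\xi_0)\ne0.$$
By (S3), $\mathcal F\Delta_1$ vanishes near $\xi$. By symmetry, so does $\mathcal F\Delta_0$. Thus $\mathcal F(\Delta_1-\Delta_0)$ has empty support, and $\tau=\tilde\tau$. ∎

*The example after Theorem 3.* For standard Laplace margins and copula density $1+\theta(1-2v_1)(1-2v_0)$, direct integration gives
$$\Phi_t(e)=\frac1{1+t^2}-i\theta\{1-2F_1(e)\}\frac{3t}{(1+t^2)(4+t^2)}.$$
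Let $\theta\neq0$. For $t\ne0$, the modulus of $\Phi_t$ is bounded and nonconstant. So $e^{i\omega e}\Phi_t(e)$ is not a polynomial unless $\omega=t=0$. Also, $E(\epsilon_0\mid\epsilon_1)$ is a nonzero multiple of $1-2F_1(\epsilon_1)$, which is not a polynomial.

## S5 Proof of Theorem 4

Constants in $\lesssim$ depend only on $B,s,\kappa,q,\beta$ and $K$. Put $\zeta_i=Y_iK_h(M_i-m_1)$ and $w(a)=\langle a_1\rangle^{-\kappa-2}$.

**Step 1 (Bounds on $R$).** We have $\langle a_1\rangle\lesssim\langle(a_1+e-m_1)/h\rangle\langle e\rangle$, and $\langle e\rangle^{\kappa+2}f_1(e)$ is bounded. Hence, for each of $k=K$, $K'$ and $K^2$,
$$\int\big|k\{(a_1+e-m_1)/h\}\big|\,f_1(e)\,de\lesssim h\,w(a).$$
Since $g_1$ is bounded and Lipschitz, it follows that
$$|R(a)|\lesssim w(a),\qquad E(\zeta^2\mid Z=1,X=x)\lesssim\frac{w(\Gamma x)}h,\qquad |R(a')-R(a)|\lesssim\frac{|a'-a|}h\sup_{[a,a']}w.\tag{S4}$$
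The supremum is over the segment joining $a$ and $a'$.

**Step 2 (The first half).** Assumptions 1, 2 and 5 give $\epsilon\perp(X,Z)$. By Assumption 7(ii), within each arm $X$ has a covariance matrix bounded below and a bounded fourth moment. Least squares therefore gives $\|\hat\Gamma-\Gamma\|=O_P(n^{-1/2})$.

Let $d_n$ be the 1-Wasserstein distance between $\hat F_0$ and the law $F_0$ of $\epsilon_0$. Replacing residuals by errors changes $d_n$ by at most $|\hat\gamma_0-\gamma_0|$ times the average of $|X_i|$ in that arm. The empirical law of $N$ errors has expected distance at most $N^{-1/2}\int\{F_0(1-F_0)\}^{1/2}$ from $F_0$. So $d_n=O_P(n^{-1/2})$.

For every $L$, we have $\|L(\cdot-e)-L(\cdot-e')\|_1\le\|L'\|_1|e-e'|$. Therefore
$$\|L*\hat F_0-L*f_0\|_1\le d_n\|L\|_h.$$
The criterion in step (ii) of Section 3 is thus at most $(d_n+n^{-1/2})\Lambda(h)$ at $L_0^\circ$, and at most twice this at $\hat L$. Consequently
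$$\|\hat L\|_h=O_P\{\Lambda(h)\},\qquad\|\hat L*f_0-K_h(\cdot-m_0)\|_1=O_P\{n^{-1/2}\Lambda(h)\}.\tag{S5}$$

**Step 3 (Decomposition).** Condition on the first half. Put $\Xi=\Gamma\hat\Gamma^{-1}-I$, so that $\|\Xi\|=O_P(n^{-1/2})$, and work on the event $\|\Xi\|\le1/2$. With $a=\hat\Gamma x$, we have $\Gamma x=a+\Xi a$ and $\langle x\rangle\asymp\langle a\rangle$.

For $0\le\theta\le1$, we have $|a_1|\le2|(a+\theta\Xi a)_1|+|a_0|$. Hence $w(a+\theta\Xi a)\lesssim\langle a_1\rangle^{-\kappa-2}\langle a_0\rangle^{\kappa+2}$. Using $q\ge2\kappa+2$ and $\|\hat L\|_\infty\le\|\hat L\|_h$, we obtain, for $j=1,2$,
$$\int\langle a\rangle^\kappa\sup_\theta w(a+\theta\Xi a)\,|\hat L(a_0)|^j\,da\lesssim\int\langle y\rangle^q|\hat L(y)|^j\,dy\le h\|\hat L\|_h^j.\tag{S6}$$

Let $\ell(x)=|\det\hat\Gamma|\,\hat L(\hat\gamma_0^\top x)$, and let $g_{1,h}$ be $g_1$ smoothed by $K_h$ in both coordinates. Then $\hat g_1(u)-g_{1,h}(u)=T_1+T_2+T_3+T_4$, where
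$$\begin{aligned}
T_1&=\int_{\{D\le1\}}\{\zeta_{i(x)}-R(\Gamma X_{i(x)})\}\,\ell(x)\,dx,\\
T_2&=\int\big[1\{D(x)\le1\}R(\Gamma X_{i(x)})-R(\Gamma x)\big]\,\ell(x)\,dx,\\
T_3&=\int\{R(a+\Xi a)-R(a)\}\,\hat L(a_0)\,da,\\
T_4&=\int R(a)\hat L(a_0)\,da-g_{1,h}(u).
\end{aligned}$$

**Step 4 (The four terms).** By Assumption 7(ii), there is $c>0$ such that
$$P\{D(x)\ge t\}\le\exp(-cnt^2\langle x\rangle^{-\kappa}),\qquad0<t\le1.\tag{S7}$$

*Outcome noise.* Let $S_i=\{x:i(x)=i,\ D(x)\le1\}$, with area $|S_i|$. Given the covariates and treatments in the second half, $T_1$ is a sum of independent centered terms with weights $\int_{S_i}\ell$. By (S4) and the Cauchy–Schwarz inequality, its conditional variance is at most a constant times
$$h^{-1}\int_{\{D\le1\}}w(\Gamma x)\,|S_{i(x)}|\,\ell(x)^2\,dx.$$
Here we used that $w$ changes by a bounded factor over bounded distances.

If $x$ and $x'$ lie in the same $S_i$, then $|x-x'|\le2$ and $\max\{D(x),D(x')\}\ge|x-x'|/2$. Integrating (S7) over $x'\in\mathbb R^2$ with $|x'-x|\le2$ gives
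$$E\big[|S_{i(x)}|\,1\{D(x)\le1\}\big]\lesssim\langle x\rangle^\kappa/n.$$
By (S6) with $j=2$, we conclude that $ET_1^2\lesssim\|\hat L\|_h^2/n$.

*Matching error.* By (S4), the bracket in $T_2$ is at most a constant times $h^{-1}\min\{D(x),1\}\,w(\Gamma x)$ in absolute value. By (S7),
$$E\min\{D(x),1\}\lesssim n^{-1/2}\langle x\rangle^{\kappa/2}.$$
So (S6) gives $E|T_2|\lesssim n^{-1/2}\|\hat L\|_h$.

*Index error.* By (S4) and (S6), $|T_3|\lesssim\|\Xi\|\,\|\hat L\|_h$.

*Unknown error law.* By identity (2), $|T_4|\le B\|K\|_1\|\hat L*f_0-K_h(\cdot-m_0)\|_1$.

By (S5), all four terms are $O_P\{n^{-1/2}\Lambda(h)\}$. The kernel $K$ integrates to one and all its higher moments vanish, so Taylor's formula gives $|g_{1,h}(u)-g_1(u)|\lesssim h^s$. This proves Part I.

**Step 5 (Bounding $\Lambda$).** A shift by $|m_z|\le B$ changes $\|\cdot\|_h$ by a bounded factor. We may thus take $L=L_z^\circ$ with transform $L^\sharp(t)=K^\sharp(ht)/\phi_z(t)$, which is supported in $|t|\le1/h$. Under (4), Leibniz's rule gives
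$$|L^\sharp|\lesssim h^{-\beta},\qquad|(L^\sharp)^{(j)}|\lesssim h^{1-\beta}\quad(1\le j\le q+1).$$
By Plancherel's identity, $\|L\|_2\lesssim h^{-\beta-1/2}$ and $\|y\langle y\rangle^qL\|_2\lesssim h^{-\beta+1/2}$. Splitting the integral at $|y|=h$ and applying the Cauchy–Schwarz inequality,
$$\int\langle y\rangle^q|L|\,dy\lesssim h^{1/2}\|L\|_2+h^{-1/2}\|y\langle y\rangle^qL\|_2\lesssim h^{-\beta}.$$
The transform of $L'$ is $-itL^\sharp(t)$, and it obeys the same bounds with $\beta+1$ in place of $\beta$. Hence $\Lambda(h)\lesssim h^{-\beta-1}$, and Part II follows.

For normal errors, Assumption 7(iii) bounds the means and variances. The same calculation then gives $\Lambda(h)\le\exp(c_1/h^2)$ for a constant $c_1$. If $h^2\ge4c_1/\log n$, then $n^{-1/2}\Lambda(h)\le n^{-1/4}$. This proves Part III. ∎

## S6 Proof of Theorem 5

Let $\chi$ be a real, even Schwartz function with $\chi(0)=1$ and Fourier transform supported in $1\le|t|\le2$. Use binary outcomes with $g_0=1/2$. Compare $g_1=1/2$ with
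$$g_1(u')=\frac12+c\,h^s\,\chi\Big(\frac{m_1'-m_1}h\Big)\chi\Big(\frac{m_0'-m_0}h\Big).$$
For small $c$ and all $h\le1$, both surfaces take values in $[0,1]$ and satisfy Assumption 7(iv). The two values of $\tau(u)$ differ by $ch^s$.

The observed laws differ only in $\mu_1$, and the difference is
$$\delta(A,\epsilon_1)=c\,h^s\,\chi\Big(\frac{A_1+\epsilon_1-m_1}h\Big)\int\chi\Big(\frac{A_0+y-m_0}h\Big)\,k(dy\mid\epsilon_1).$$
The Kullback–Leibler divergence for $n$ observations is therefore at most $4nE\delta^2$.

The vector $A$ has a bounded density and is independent of $\epsilon_1$. Integrating over $A_1$, and applying Plancherel's identity in $A_0$, gives
$$E\delta^2\lesssim c^2h^{2s+1}\int h^2|\chi^\sharp(ht)|^2\,E|\Phi_t(\epsilon_1)|^2\,dt\lesssim c^2h^{2s+2}\sup_{|t|\ge1/h}E|\Phi_t(\epsilon_1)|^2.$$
Here the constants may also depend on the fixed laws.

Under (5), take $h=n^{-1/(2s+2\beta+2)}$. For normal errors, $|\Phi_t|^2=\exp\{-(1-\rho^2)\sigma_0^2t^2\}$, and we take $h^2=(1-\rho^2)\sigma_0^2/\log n$. In both cases $nE\delta^2\lesssim c^2$.

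For small $c$, Pinsker's inequality bounds the total variation distance between the two sample laws by $1/2$. Every estimator then errs by at least $ch^s/2$ with probability at least $1/4$ under one of the two structures. ∎
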